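\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\Zint}{\mathbb{Z}}
\newcommand{\Cplx}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}

\numberwithin{equation}{section}

\newtheorem{prop}{\bf Proposition}[section]
\newtheorem{thm}[prop]{\bf Theorem}
\newtheorem{cor}[prop]{\bf Corollary}

\begin{document}

\title[Heun equation and Liouville's theorem]
{The Heun equation and generalized Darboux transformations: a proof by Liouville's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive Takemura's generalized Darboux transformations for Heun's equation from Liouville's theorem. The proof counts orders of vanishing at the half-periods, and needs neither quasi-solvability nor the algebraic form of the equation. We also give a short proof of his theorem on the commuting operator and the spectral polynomial, in which a parity argument replaces the perturbation analysis.
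\end{abstract}

\maketitle

\section{Introduction}

Let $\wp(x)$ be the Weierstrass function with periods $(2\omega_1,2\omega_3)$. Set $\omega_0=0$, $\omega_2=-\omega_1-\omega_3$, $e_i=\wp(\omega_i)$ $(i=1,2,3)$ and $D=d/dx$. The two operators
\begin{equation*}
-D^2+6\wp(x), \qquad -D^2+2\wp(x)+2\wp(x+\omega_1)+2\wp(x+\omega_2)
\end{equation*}
have the same monodromy. Takemura \cite{Tak5} explained this by a doubly-periodic intertwining operator, and extended the explanation to the family
\begin{equation}
H^{(l_0,l_1,l_2,l_3)}=-D^2+\sum_{i=0}^3 l_i(l_i+1)\wp(x+\omega_i), \qquad l_i\in\Cplx,
\end{equation}
whose eigenvalue problem is Heun's equation in elliptic form.

His main result \cite[Theorem 3.3]{Tak5} is the following. Choose $\alpha_i\in\{-l_i,l_i+1\}$ for each $i$, and suppose that $d=-\sum_{i=0}^3\alpha_i/2$ is a non-negative integer. Then an explicit monic operator $L$ of order $d+1$ with doubly-periodic coefficients satisfies
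\begin{equation}
H^{(\alpha_0+d,\alpha_1+d,\alpha_2+d,\alpha_3+d)}L=LH^{(l_0,l_1,l_2,l_3)}. \label{eq:main}
\end{equation}
The case $d=0$ goes back to Khare and Sukhatme \cite{KS}.

We know of three routes to Eq.(\ref{eq:main}). The proof in \cite{Tak5} starts from the invariance of $\ker L$ under $H^{(l_0,l_1,l_2,l_3)}$, obtained in \cite{Tak2} from the algebraic form of the operator. It applies a theorem of Crum type \cite{Crum,AST}, computes the subleading coefficient of $L$, and identifies the new potential by half-period formulas. A second route is to specialize the conditions for type A $\mathcal N$-fold supersymmetry, which Tanaka \cite{Tan} derives by an inductive calculation and also from $\mathfrak{sl}_2$. The third is to specialize the Euler transformation of Kazakov and Slavyanov \cite{KaS}, as in \cite{TakD,TakI}. For integer $d$ this amounts to differentiating the algebraic Heun equation $d+1$ times. The differentiation is short, but both operators must be converted to algebraic form, and their accessory parameters compared, to see that the eigenvalue is not shifted. (The Euler transformation also covers non-integer $d$, which we do not consider.)

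In this paper we prove Eq.(\ref{eq:main}) without any of these calculations. The operator $L$ raises the exponent $\alpha_i$ by $d+1$ at every half-period, and therefore so does the difference of the two sides of Eq.(\ref{eq:main}). By Liouville's theorem, if this difference is not zero, then it has order exactly $d+1$ and a constant leading coefficient. But that coefficient is the derivative of an elliptic function, so it cannot be a non-zero constant. Neither the differential equation of $\wp$ nor an addition formula is used, and quasi-solvability comes out as a corollary.

We also reprove the other theorem of \cite{Tak5}, Theorem 6.9, which settled two conjectures of \cite{Tak3} on the finite-gap potentials of Treibich and Verdier \cite{TV}. For $l_i\in\Zint_{\geq0}$, it identifies the odd-order commuting operator with a product of four generalized Darboux transformations, and the spectral polynomial with a characteristic polynomial. The original proof uses several results of \cite{Tak1,Tak3}, shows by degenerate perturbation theory that the characteristic polynomial has simple roots for generic periods, and then passes to all periods. We show instead that every commuting operator of odd parity annihilates the spaces of quasi-solvability. This treats all periods at once, and multiple roots play no role. The remaining propositions of \cite{Tak5}, such as the generic simplicity of the roots, are neither used nor reproved.

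Some ingredients have earlier sources. The behaviour of $(d/dz)^{d+1}$ at infinity used in Proposition \ref{prop:L} is a form of Bol's lemma \cite{Bol}. The expansion in Eq.(\ref{eq:R}) is also the first step in \cite{AST,Tak5}. Controlling operators through local conditions at the poles is familiar from the theory of quasi-invariance (see \cite{CEO}). Proposition \ref{prop:AX} and Eq.(\ref{eq:BC}) are standard (see \cite{BC,Tak3,Tak5}). For associated Lam\'e potentials, the annihilation of band-edge states by the parity-odd integral is discussed in \cite{CJNP}, and products of intertwiners are related to characteristic polynomials in \cite{AST}. Everything we need is proved below, apart from textbook facts.

Sections \ref{sec:Liou} and \ref{sec:Heun} contain the whole proof of Eq.(\ref{eq:main}). In section \ref{sec:int} we compose four transformations for integer $l_i$, and in section \ref{sec:fin} we prove the theorem on the commuting operator. The appendix lists the facts on elliptic functions that are used.

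\section{Local exponents and Liouville's theorem} \label{sec:Liou}

Set $\Omega=\Zint\omega_1+\Zint\omega_3$. Let $\cD$ be the ring of differential operators whose coefficients are elliptic functions with poles only in $\Omega$. For $\alpha=(\alpha_0,\dots,\alpha_3)\in\Cplx^4$ we set
\begin{equation*}
H_\alpha=-D^2+u_\alpha,\qquad u_\alpha=\sum_{i=0}^3\alpha_i(\alpha_i-1)\wp(x+\omega_i).
\end{equation*}
Near $\omega_i$ we always use the coordinate $t=x-\omega_i$, with a fixed branch of $\log t$. We write $\cO=\Cplx\{t^2\}$ for the ring of convergent power series in $t^2$.

\begin{prop} \label{prop:H}
At each $\omega_i$, the operator $H_\alpha$ preserves $t^{\alpha_i}\cO$.
\end{prop}
\begin{proof}
Up to a potential in $\cO$, the operator is $-D^2+\alpha_i(\alpha_i-1)t^{-2}$. This kills $t^{\alpha_i}$ and maps $t^{\alpha_i+2}\cO$ into $t^{\alpha_i}\cO$.
\end{proof}

\begin{prop} \label{prop:Liou}
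Let $n\in\Zint_{\geq0}$, and let $R\in\cD$ be a non-zero operator of order $k\leq n$ which maps $t^{\alpha_i}\cO$ into $t^{\alpha_i+n}\cO$ at each $\omega_i$. Then $k=n$, and the leading coefficient $r$ of $R$ is constant.
\end{prop}
\begin{proof}
Set $w=t^2$ and write $t^{-\alpha_i-n}\circ R\circ t^{\alpha_i}=\sum_{j=0}^k b_j(d/dw)^j$. This operator preserves $\cO$. Applying it to $1,w,\dots,w^k$ in turn gives $b_0,\dots,b_k\in\cO$. Since $b_k=(2t)^kt^{-n}r$, we have $r\in t^{n-k}\cO$. Thus the elliptic function $r$ has no poles, and it is a non-zero constant. In particular it has no zero, so $k=n$.
\end{proof}

\section{Generalized Darboux transformation for Heun's equation} \label{sec:Heun}

Assume that $d=-\sum_{i=0}^3\alpha_i/2\in\Zint_{\geq0}$, and set
\begin{equation*}
n=d+1,\qquad z=\wp(x),\qquad \Phi=\prod_{j=1}^3(z-e_j)^{\alpha_j/2}.
\end{equation*}
The operator of \cite{Tak5} is
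\begin{equation}
L_\alpha=(\wp')^n\,\Phi\circ\left(\frac{d}{dz}\right)^{n}\circ\Phi^{-1}
=(\wp')^n\left(\frac1{\wp'}\Big(D-\frac{\Phi'}{\Phi}\Big)\right)^{n}, \label{eq:L}
\end{equation}
where primes denote derivatives in $x$. By the first expression, it is the monic operator of order $n$ whose kernel is
\begin{equation*}
V_\alpha=\langle\Phi,\ \Phi z,\ \dots,\ \Phi z^d\rangle .
\end{equation*}
By the second, it lies in $\cD$ and is multiplied by $(-1)^n$ under $x\to-x$.

\begin{prop} \label{prop:L}
At each $\omega_i$, the operator $L_\alpha$ maps $t^{\alpha_i}\cO$ into $t^{\alpha_i+n}\cO$.
\end{prop}
\begin{proof}
Write $f\sim t^\gamma$ if $t^{-\gamma}f$ is a unit of $\cO$. For $i=1,2,3$ we have $\Phi\sim t^{\alpha_i}$ and $\wp'\sim t$, and $d/dz$ preserves $\cO=\Cplx\{z-e_i\}$. This gives the claim.

For $i=0$ we have $z\sim t^{-2}$, $\Phi\sim t^{\alpha_0+2d}$, $\wp'\sim t^{-3}$ and $\cO=\Cplx\{1/z\}$. The operator $(d/dz)^n$ kills $1,z,\dots,z^d$, so it maps $\Phi^{-1}t^{\alpha_0}\cO=z^d\cO$ into $z^{-n-1}\cO=t^{2n+2}\cO$. It remains to multiply by $(\wp')^n\Phi\sim t^{\alpha_0-n-2}$.
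\end{proof}

\begin{thm} \label{thm:main} (\cite[Theorem 3.3]{Tak5})
Let $l_i\in\Cplx$ and $\alpha_i\in\{-l_i,l_i+1\}$ for $i=0,1,2,3$. If $d=-\sum_{i=0}^3\alpha_i/2\in\Zint_{\geq0}$, then
\begin{equation*}
H^{(\alpha_0+d,\alpha_1+d,\alpha_2+d,\alpha_3+d)}L_\alpha=L_\alpha H^{(l_0,l_1,l_2,l_3)}.
\end{equation*}
\end{thm}
\begin{proof}
Set $\beta_i=\alpha_i+n$. We have to show that $R=H_\beta L_\alpha-L_\alpha H_\alpha$ is zero. Writing $L_\alpha=D^n+cD^{n-1}+\cdots$, we have
\begin{equation}
R=(u_\beta-u_\alpha-2c')D^n+(\mbox{terms of lower order}). \label{eq:R}
\end{equation}
By Propositions \ref{prop:H} and \ref{prop:L}, $R$ maps $t^{\alpha_i}\cO$ into $t^{\alpha_i+n}\cO$ at each $\omega_i$. If $R\neq0$, then $u_\beta-u_\alpha-2c'$ is a non-zero constant by Proposition \ref{prop:Liou}. But it is the derivative of
\begin{equation*}
-n\sum_{i=0}^3(2\alpha_i+d)\zeta(x+\omega_i)-2c,
\end{equation*}
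and this function is periodic because $\sum_{i=0}^3(2\alpha_i+d)=0$. Hence $R=0$.
\end{proof}

\begin{cor} \label{cor:iso}
The operator $H_\alpha$ preserves $V_\alpha$. If $E$ is not an eigenvalue of $H_\alpha$ on $V_\alpha$, then the equations $H_\alpha f=Ef$ and $H_\beta f=Ef$ have equivalent monodromy representations on the torus with the half-periods removed. The traces of corresponding monodromy matrices agree for every $E$.
\end{cor}
\begin{proof}
The first claim follows from the theorem, because $V_\alpha=\ker L_\alpha$. For $E$ as stated, $L_\alpha$ is an injection, hence a bijection, between the two-dimensional solution spaces. It commutes with analytic continuation on the punctured torus since $L_\alpha\in\cD$. The last claim follows by continuity in $E$.
\end{proof}

\section{Integer case} \label{sec:int}

To compose transformations, we use the parameters $\lambda_i=\frac12-\alpha_i$ and write $H[\lambda]=H_\alpha$. This operator depends only on the squares $\lambda_i^2$. Let $\Lambda$ be the set of $\lambda\in(\Zint+\frac12)^4$ for which $n(\lambda)=\frac12\sum_i\lambda_i$ is an integer. For $\lambda\in\Lambda$ we set
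\begin{equation*}
(L[\lambda],U[\lambda])=
\left\{\begin{array}{ll}
(L_\alpha,V_\alpha), & n(\lambda)>0;\\
(1,\{0\}), & n(\lambda)=0;\\
(L[-\lambda],U[-\lambda]), & n(\lambda)<0.
\end{array}\right.
\end{equation*}
These are $\tilde L_{\alpha_0,\dots,\alpha_3}$ and $U_{\alpha_0,\dots,\alpha_3}$ in the notation of \cite{Tak5}. The order of $L[\lambda]$ and the dimension of $U[\lambda]$ are both $|n(\lambda)|$.

Consider the mutually orthogonal vectors
\begin{align*}
&s_0=(1,1,1,1), && s_1=(1,1,-1,-1),\\
&s_2=(1,-1,1,-1), && s_3=(1,-1,-1,1).
\end{align*}
For $s$ among them, let $s\lambda$ be the componentwise product, and let $\rho_s\lambda=\lambda-n(s\lambda)s$ be the reflection of $\lambda$ in the hyperplane $s^\perp$. Both operations preserve $\Lambda$. Theorem \ref{thm:main}, applied to $\pm s\lambda$, gives
\begin{equation}
H[\rho_s\lambda]\,L[s\lambda]=L[s\lambda]\,H[\lambda], \label{eq:refl}
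\end{equation}
the case $n(s\lambda)=0$ being trivial.

From now on let $l_i\in\Zint_{\geq0}$, and write $H=H^{(l_0,l_1,l_2,l_3)}=-D^2+u$. Then $H=H[\lambda]$ for
\begin{equation*}
\lambda=\left((-1)^{l_0+l_1+l_2+l_3}(l_0+\tfrac12),\ l_1+\tfrac12,\ l_2+\tfrac12,\ l_3+\tfrac12\right)\in\Lambda .
\end{equation*}
Let $(\sigma_1,\dots,\sigma_4)$ be any ordering of $s_0,\dots,s_3$. Set $\lambda^{(0)}=\lambda$, $\lambda^{(j)}=\rho_{\sigma_j}\lambda^{(j-1)}$, and
\begin{equation}
\tilde A=L[\sigma_4\lambda^{(3)}]\,L[\sigma_3\lambda^{(2)}]\,L[\sigma_2\lambda^{(1)}]\,L[\sigma_1\lambda^{(0)}],\qquad V=\sum_{k=0}^3U[s_k\lambda]. \label{eq:At}
\end{equation}
By Corollary \ref{cor:iso}, $H$ preserves each summand of $V$. We call an operator \emph{odd} if it changes sign under $x\to-x$.

\begin{prop} \label{prop:At}
The operator $\tilde A\in\cD$ is monic and odd, and it commutes with $H$. Its order is an odd number $2g+1$, and $\dim V=2g+1$.
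\end{prop}
\begin{proof}
The product of the four reflections is $-1$, so $\tilde AH=H\tilde A$ by Eq.(\ref{eq:refl}). By orthogonality $n(\sigma_j\lambda^{(j-1)})=n(\sigma_j\lambda)$. Hence the order of $\tilde A$ is $\sum_k|n(s_k\lambda)|$. This has the parity of $\sum_kn(s_k\lambda)=2\lambda_0$, which is odd. Each factor of $\tilde A$ is monic and has the parity of its order, so $\tilde A$ is monic and odd.

For $\alpha\in\Zint^4$, the functions in $V_\alpha$ are meromorphic on $\Cplx$ and satisfy
\begin{equation}
f(2\omega_i-x)=(-1)^{\alpha_i}f(x)\qquad(i=0,1,2,3). \label{eq:par}
\end{equation}
Changing the sign of $\lambda_i$ changes the parity of $\alpha_i$, and the eight vectors $\pm s_k$ are distinct. So the non-zero summands of $V$ have different sign patterns in Eq.(\ref{eq:par}). The sum is therefore direct, and $\dim V=\sum_k|n(s_k\lambda)|$.
\end{proof}

The rest of this section only matches our notation with that of \cite{Tak5}. The space $V$ is the one in \cite[\S4]{Tak5}. The operator in \cite[Proposition 6.1]{Tak5} is $\tilde A$ for the ordering $(s_0,s_1,s_2,s_3)$ if $\sum l_i$ is even, and for $(s_0,s_1,s_3,s_2)$ if $\sum l_i$ is odd. Indeed, with $\mu_i=n(\lambda)-\lambda_i$ we have $\lambda^{(1)}=-\mu$ and $\lambda^{(2)}=-(\lambda_1,\lambda_0,\lambda_3,\lambda_2)$. In terms of the numbers $l_i^e$, $l_i^o$ used there, the two cases give
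\begin{align*}
&\mu=(l_0^e+\tfrac12,\,l_1^e+\tfrac12,\,l_2^e+\tfrac12,\,l_3^e+\tfrac12), && \lambda^{(3)}=-(\mu_3,\mu_2,\mu_1,\mu_0),\\
&\mu=(l_0^o+\tfrac12,\,-l_1^o-\tfrac12,\,-l_2^o-\tfrac12,\,-l_3^o-\tfrac12), && \lambda^{(3)}=-(\mu_2,\mu_3,\mu_0,\mu_1).
\end{align*}
Finally, $2g+1$ is the largest of the sixteen numbers $\sum_k\pm n(s_k\lambda)$. These are the numbers $\pm2\lambda_i$ and the sums $\sum_i\pm\lambda_i$ with an odd number of minus signs. If $k_0\geq k_1\geq k_2\geq k_3$ is the rearrangement of the $l_i$, we obtain the value of $g$ given in \cite{Tak5}:
\begin{equation*}
g=\left\{\begin{array}{ll}
\max\{k_0,\ (k_0+k_1+k_2-k_3)/2\}, & \sum l_i\mbox{ even};\\
\max\{k_0,\ (k_0+k_1+k_2+k_3+1)/2\}, & \sum l_i\mbox{ odd}.
\end{array}\right.
\end{equation*}

\section{Finite-gap potential} \label{sec:fin}

We keep the notation of section \ref{sec:int}. The following proposition takes the place of the perturbation argument.

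\begin{prop} \label{prop:odd}
Every odd operator $B\in\cD$ which commutes with $H$ annihilates $V$. In particular, $B=0$ or the order of $B$ is at least $2g+1$.
\end{prop}
\begin{proof}
Let $V_\alpha$ be a non-zero summand of $V$, so that $H=H_\alpha$ and $\sum_i\alpha_i\leq0$. Suppose that $BV_\alpha\neq\{0\}$. This space is finite-dimensional and $H$-invariant, so it contains an eigenfunction $h$ of $H$. The function $h$ is meromorphic with poles only in $\Omega$. A period shift multiplies $h$ by the same sign as $\Phi$, so $h^2$ is elliptic.

By the indicial equation, the order of $h$ at $\omega_i$ is $\alpha_i$ or $1-\alpha_i$. Being odd and periodic, $B$ reverses the parity in Eq.(\ref{eq:par}). Hence the order is $1-\alpha_i$. Since $\sum_i(1-\alpha_i)>0$, the elliptic function $h^2$ has more zeros than poles, which is impossible. Thus $BV=\{0\}$, and the last claim follows from $\dim V=2g+1$.
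\end{proof}

Let $\cR$ be the ring of even elliptic functions with poles only in $\Omega$. Let $S$ be the $\Cplx[E]$-module of polynomials $X=\sum_jX_j(x)E^j\in\cR[E]$ which satisfy
\begin{equation}
X'''-4(u-E)X'-2u'X=0. \label{eq:third}
\end{equation}
The highest power of $E$ in Eq.(\ref{eq:third}) shows that the leading coefficient of a non-zero $X\in S$ is a constant. We set
\begin{equation*}
A_X=\sum_j\left(X_jD-\tfrac12X_j'\right)H^j .
\end{equation*}
If $X$ has degree $m$, then $A_X$ has the leading term $(-1)^mX_mD^{2m+1}$.

\begin{prop} \label{prop:AX} (cf. \cite{Tak3,Tak5})
The map $X\mapsto A_X$ is a bijection from $S$ onto the set of odd operators in $\cD$ which commute with $H$.
\end{prop}
\begin{proof}
Each $B\in\cD$ has a unique expression $\sum_j(a_jD+b_j)H^j$. We represent it by the pair $(a,b)=(\sum a_jE^j,\sum b_jE^j)$. Then $B$ is odd if and only if $a$ is even and $b$ is odd in $x$. Using $D^2=u-H$, we find that $[B,H]$ is represented by
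\begin{equation*}
\left(a''+2b',\ \ b''+2(u-E)a'+u'a\right).
\end{equation*}
For odd $B$ the function $a'+2b$ is odd, so the first entry vanishes if and only if $b=-a'/2$. The vanishing of the second entry is then Eq.(\ref{eq:third}) for $X=a$.
\end{proof}

As in \cite{Tak1,Tak5}, let $\Xi(x,E)$ be a solution to Eq.(\ref{eq:third}) of the form
\begin{equation}
\Xi(x,E)=c_0(E)+\sum_{i=0}^3\sum_{j=1}^{l_i}c_{ij}(E)\wp(x+\omega_i)^j, \label{eq:Xi}
\end{equation}
where $c_0$ and the $c_{ij}$ are polynomials without a common factor and $c_0$ is monic. Its existence and uniqueness will be obtained along the way. We set
\begin{equation*}
A=A_\Xi,\qquad Q(E)=(E-u)\Xi^2+\tfrac12\Xi\Xi''-\tfrac14(\Xi')^2 .
\end{equation*}
By Eq.(\ref{eq:third}), $Q$ does not depend on $x$. Let $P(E)$ be the monic characteristic polynomial of $H$ on $V$.

\begin{thm} \label{thm:fin} (\cite[Theorem 6.9]{Tak5})
Let $l_0,l_1,l_2,l_3\in\Zint_{\geq0}$, and let the periods be arbitrary. The function $\Xi$ exists and is unique, and the following hold.\\
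(i) $\tilde A=(-1)^gA$ and $P(E)=Q(E)$.\\
(ii) $(-1)^gA$ is the unique monic operator of order $2g+1$ which annihilates $V$.
\end{thm}
\begin{proof}
By Propositions \ref{prop:At} and \ref{prop:odd}, $\tilde A$ annihilates $V$ and has order $\dim V$. So $\ker\tilde A=V$, and $\tilde A$ is the only monic operator of order $2g+1$ which annihilates $V$.

By Proposition \ref{prop:AX}, $(-1)^g\tilde A=A_Y$ for some $Y\in S$ which is monic of degree $g$ in $E$. By Proposition \ref{prop:odd}, $S$ has no non-zero element of smaller degree. Since leading coefficients in $S$ are constants, division with remainder gives $S=\Cplx[E]\,Y$. The exponents of Eq.(\ref{eq:third}) at $\omega_i$ are $-2l_i$, $1$ and $2l_i+2$, so $Y$ has the form of Eq.(\ref{eq:Xi}), with $c_0$ monic. Its coefficients have no common factor, because its degree is minimal. No other element of $\Cplx[E]\,Y$ has these properties. Hence $\Xi=Y$ and $\tilde A=(-1)^gA$. This proves (ii), and shows that $Q$ is monic.

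It remains to prove $P=Q$. We work with holomorphic functions on a disc disjoint from $\Omega$. If $Hf=Ef$, then $Af=\Xi f'-\frac12\Xi'f$ solves the same equation. Applying this formula twice and using $f''=(u-E)f$, we get $A^2f=-Q(E)f$. Since $E$ is arbitrary, the kernel of $A^2+Q(H)$ is infinite-dimensional, and so
\begin{equation}
A^2=-Q(H). \label{eq:BC}
\end{equation}
Let $K=\ker A^2=\ker Q(H)$. The exact sequence
\begin{equation*}
0\longrightarrow V\longrightarrow K\stackrel{A}{\longrightarrow}V\longrightarrow0
\end{equation*}
commutes with $H$, so the characteristic polynomial of $H$ on $K$ is $P^2$. On the other hand, write $Q=\prod_j(E-E_j)^{m_j}$ with distinct $E_j$. Then $K$ is the direct sum of the spaces $\ker(H-E_j)^{m_j}$, which have dimensions $2m_j$. So the same characteristic polynomial is $Q^2$. Therefore $P=Q$.
\end{proof}

It follows that all $24$ orderings in Eq.(\ref{eq:At}) give the same operator.

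\appendix
\section{Elliptic functions}

We have used the following facts (see \cite[Chapter XX]{WW}).

An elliptic function without poles is constant. A non-zero elliptic function has as many zeros as poles modulo the periods, counted with multiplicity.

The function $\wp$ is even about every point of $\Omega$. Its poles are the periods, and $\wp(x)-x^{-2}$ is holomorphic at $0$. Hence $\wp(x+\omega_j)\in\delta_{ij}t^{-2}+\cO$ at $\omega_i$. By subtracting principal parts, one sees that $1$ and the powers $\wp(x+\omega_i)^j$ $(0\leq i\leq3,\ j\geq1)$ form a basis of $\cR$.

Modulo the periods, the only zero of $\wp-e_i$ is a double zero at $\omega_i$, and the zeros of $\wp'$ are simple zeros at $\omega_1,\omega_2,\omega_3$. In particular $(\wp-e_i)^{1/2}$ is meromorphic on $\Cplx$.

The Weierstrass zeta function satisfies $\zeta'=-\wp$ and changes by an additive constant under each period shift. Hence $\sum_im_i\zeta(x+\omega_i)$ is elliptic whenever $\sum_im_i=0$.

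\end{document}
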